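# Near-Optimal Sum-of-Squares Lower Bounds for Random Polynomial Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove nearly tight sum-of-squares (SoS) lower bounds for refuting $m$ random polynomial equations of degree $p$ in $n$ real variables. Hsieh and Kothari showed that degree-$d$ SoS refutes such a system once $m\gtrsim n^p/d^{p-1}$. They predicted that this trade-off is nearly optimal for every $d$, and proved an SoS lower bound for $p=2$, $d=4$.

We prove the prediction for all $p$ and $d$: degree-$d$ SoS fails whenever $m\lesssim n^p/(d\log(3n/d))^{p-1}$. In particular, refuting $O(n)$ random equations requires degree $\Omega(n)$. Our pseudo-expectations satisfy the equations exactly.

The proof resembles a method of Bafna, Hsieh, Kothari and Xu for singular random matrices: complete the matrix along its known null space, then control its smallest singular value through the norms of deviation terms. We complete the moment matrix with Lagrange multipliers, bound the deviations in the recurrence for its orthogonal polynomials, and deduce positivity from invertibility.

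## 1 Introduction

Fix $p\ge2$. Let $Y=(Y_{i,\mu})_{i\in[m],\,\mu\in[n]^p}$ have independent $\mathcal N(0,1)$ entries, and put
$$f_i(x)=\sum_{\mu\in[n]^p}Y_{i,\mu}\,x_{\mu_1}\cdots x_{\mu_p}.$$
When $m>n$, these forms almost surely have no common zero on the unit sphere. The system $\{f_i=b_i\}$ with independent Gaussian $b_i$ has no solution either. This paper is about the cost of certifying these facts. The problem is the dense analogue of refuting random constraint satisfaction problems, and the refutation version of rank-one matrix and tensor sensing.

**Sum-of-Squares Refutations.** A *degree-$d$ pseudo-expectation* for a system $\{g_i=0\}$ is a linear functional $\widetilde{\mathbb E}$ on real polynomials of degree at most $d$ such that

- $\widetilde{\mathbb E}[1]=1$,
- $\widetilde{\mathbb E}[u^2]\ge0$ whenever $\deg u\le d/2$,
- $\widetilde{\mathbb E}[g_iu]=0$ whenever $\deg g_i+\deg u\le d$.

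Its existence rules out every degree-$d$ SoS refutation, that is, every identity $-1=\sum_jv_j^2+\sum_ig_iu_i$ whose terms have degree at most $d$.

**The Hsieh–Kothari Trade-off.** Hsieh and Kothari [HK22] showed that degree $d$ suffices to refute a random system once $m\ge C_p\,n^p/d^{p-1}$. On the basis of a lower bound for low-degree polynomial tests, they predicted that this is nearly tight for all $d$. For SoS itself they proved a lower bound at degree $4$ for quadratic equations.

**This Work.** We establish the predicted lower bound for every $p$, from constant degree up to degree linear in $n$.

### 1.1 Our results

**Theorem 1.1 (SoS Lower Bound for Random Polynomial Systems).** *For every $p\ge2$ there is $\epsilon_p>0$ with the following property. Let $d$ be even, $p\le d\le n$, and suppose that*
$$n\le m\le\epsilon_p\,\frac{n^p}{(d\log(3n/d))^{p-1}}.$$
*With probability at least $1-(d/3n)^d$, both of the following hold.*

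1. *The system $\{f_1=\dots=f_m=0,\ \|x\|^2=1\}$ has a degree-$d$ pseudo-expectation.*
2. *For all real polynomials $h_1,\dots,h_m$ of degree less than $p$, the system $\{f_i=h_i\}_{i\le m}$ has a degree-$d$ pseudo-expectation.*

The $h_i$ may depend on $Y$. Taking them to be random constants gives the model of [HK22]. Solving the hypothesis for $d$ gives the following.

**Corollary 1.2 (Degree of Refutations).** *Let $n<m\le n^p/(\log n)^p$ and $\Delta=(n^p/m)^{1/(p-1)}$. With probability $1-o(1)$, every SoS refutation of either system has degree $\Omega_p(\Delta/\log(3n/\Delta))$. In particular, the degree is*

- *$\Omega(n)$ when $m=O(n)$,*
- *$\Omega(n^\delta/\log n)$ when $m=n^{p-\delta(p-1)}$ for a fixed $0<\delta<1$.*

The upper bound of [HK22] is $O(\Delta)$. So the first case is tight up to a constant, and the general case is tight up to one logarithm.

### 1.2 Discussion and comparison to prior works

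To our knowledge, the degree-$4$ theorem of [HK22] was the strongest SoS lower bound for this model. For sparse constraint satisfaction problems, Kothari, Mori, O'Donnell and Witmer [KMOW17] proved the analogous trade-off, also with a logarithmic loss. Their argument relies on the locality of the constraints.

Lower bounds for dense Gaussian problems have mostly used pseudo-calibration [BHK+19] and a decomposition of the moment matrix into graph matrices. Ghosh et al. [GJJ+20] treat the rank-one equations $\langle a_i,x\rangle^2=1$ for $m\le n^{3/2-\varepsilon}$. Potechin and Rajendran [PR20] treat tensor PCA and sparse PCA, with constraints that hold only approximately. Both reach degree $n^{c\varepsilon}$ for a constant $c>0$ when the parameters are a factor $n^{\varepsilon}$ from the polynomial-time threshold. Theorem 1.1 gives the correct exponent of the degree throughout its range.

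**Open Questions.** We do not know whether the logarithm in Theorem 1.1 can be removed. It arises because we expand to an order comparable to the logarithm of the dimension of the moment matrix. Our proof uses Gaussian integration by parts, and we have not extended it to other coefficient distributions.

### 1.3 Brief overview of our techniques

Our proof resembles the singular value analysis in the power-sum decomposition algorithm of Bafna, Hsieh, Kothari and Xu [BHKX22]. They study a matrix $V$ whose columns are monomial multiples of random forms. It is singular because of the trivial syzygies, which they list as the rows of a matrix $N$. In $V^\top V+N^\top N$ the harmful large terms cancel, and the remaining deviation is controlled by spectral norm bounds. This determines the rank of $V$ and bounds its least nonzero singular value.

We analyze a moment matrix, which must vanish on the ideal of the $f_i$. As a consequence we also obtain a rank and singular value statement of their type for our constraint matrix, in degrees that grow with $n$ (Lemma 4.2).

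Several ideas are borrowed. Our candidate is a normalized form of pseudo-calibration [BHK+19], and projecting it onto the constraints follows [GJJ+20, HK22]. Deriving equations for recurrence coefficients by integration by parts goes back to Freud [Fre76]. Proving positivity by showing invertibility along a path appears in Zagier [Zag92] and in Bożejko and Speicher [BS94].

## 2 Technical Overview

This section is informal, and the proofs do not depend on it.

**Completing the Moment Matrix.** Let $x$ be uniform on the sphere of radius $\sqrt n$, and introduce a Gaussian multiplier $\xi_i$ for each equation. Reweight this distribution by
$$w=\exp\Big(\lambda\sum_i\xi_if_i(x)-\tfrac12\lambda^2n^p\|\xi\|^2\Big),\qquad \lambda^2n^p=-t.$$
Integrating out $\xi$ gives a Gaussian weight on $f(x)$ that collapses to a point mass at zero as $t\to1$. There are no true solutions, so we use a truncated power series in $\lambda$.

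At $t=1$ the moment matrix in $x$ is singular. Keeping the multipliers repairs this. If $y=f_1/n^{p/2}$ were a standard Gaussian, the moment matrix of $(\xi_1,y)$ would be
$$\begin{pmatrix}1&\sqrt{-t}\\ \sqrt{-t}&1-t\end{pmatrix}.$$
The corner entry vanishes at $t=1$, but the determinant is always $1$. Thus the multipliers play the role of the matrix $N$ in [BHKX22].

**From Invertibility to Positivity.** For $t<1$, integration by parts in $\xi$ splits the completed matrix into two orthogonal blocks, one of which is the moment matrix in $x$. If the completed matrix is always invertible, no eigenvalue of this block can cross zero. The block is positive definite at $t=0$, so it is positive semidefinite at $t=1$.

**Key Bottleneck.** The completed matrix is far from the identity at high degree, so we cannot bound its deviation directly. Instead we study multiplication by $x$ and $\xi$ in the basis of orthogonal polynomials. These operators pass between nearby degrees, and they satisfy a closed system of equations.

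The system appears to contain large terms. Integration by parts in $Y$ cancels them, and leaves only products whose degree shifts have a favorable sign. We bound those products by multiplying row and column norms.

## 3 Preliminaries and Notation

**Parameters.** The symbols $C$ and $O(\cdot)$ denote constants that depend only on $p$, and $C$ may change between lines. We fix a small $\eta>0$ and a large $A_0$, both depending only on $p$. The constants $C$ never depend on $\eta$ or $A_0$. Put
$$\Lambda=(3n/d)^d,\quad L=\lceil A_0\log\Lambda\rceil,\quad \kappa=4p+2,\quad D=2d+\kappa(L+1),$$
$$K=D/\eta^4,\qquad \tau=(n/K)^{1/4},\qquad R=3n^{-p/2}.$$
The hypothesis of Theorem 1.1 says that $n\le m\le\epsilon_pn^p/(\log\Lambda)^{p-1}$. By choosing $\epsilon_p$ last, we may therefore assume
$$\tau^{-4}\le\eta,\qquad m\le\eta^4K\tau^{4p}.\tag{1}$$

**Polynomials.** Let $\mathbb E_0$ denote expectation over independent $x$ and $\xi$, with $x$ uniform on the sphere $\|x\|^2=n$ and $\xi\sim\mathcal N(0,I_m)$. Let $\mathcal R=\mathbb R[x,\xi]/(\|x\|^2-n)$, with inner product $\mathbb E_0[uv]$. Let $\mathcal A\subset\mathcal R$ consist of the polynomials free of $\xi$. We complexify these spaces when needed.

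We give $x_a$ weight $1$ and $\xi_i$ weight $p$. Write $\mathcal R_{\le j}$ and $\mathcal A_{\le j}$ for the polynomials of weighted degree at most $j$. The orthogonal complement $\mathcal R_j$ of $\mathcal R_{\le j-1}$ in $\mathcal R_{\le j}$ is spanned by products of a homogeneous harmonic polynomial of degree $k$ in $x$ and a Hermite polynomial of degree $k'$ in $\xi$, with $k+pk'=j$. Let $P_j$ be the projection onto $\mathcal R_j$. Let $N$ and $N_x$ multiply such a product by $j$ and by $k$, respectively.

We have $n\le\Lambda$, $m\le\Lambda^p$ and $\dim\mathcal R_{\le2d}\le\binom{n+m+2d}{2d}\le\Lambda^{2p}$. Hypercontractivity on the sphere [Bec92] and in Gaussian space [Nel73] gives $\|u\|_4\le3^{j/2}\|u\|_2$ on $\mathcal R_{\le j}$. Hence
$$\|uv\|\le\Lambda^C\|u\|\,\|v\|\qquad(u,v\in\mathcal R_{\le d}).\tag{2}$$

**Row and column norms.** For a tuple $T=(T_a)$ of operators, $\|T\|^{\rm col}$ is the norm of $u\mapsto(T_au)_a$, and $\|T\|^{\rm row}$ is the norm of $(u_a)\mapsto\sum_aT_au_a$. We write $T\cdot T'=\sum_aT_aT'_a$, so that $\|T\cdot T'\|\le\|T\|^{\rm row}\|T'\|^{\rm col}$.

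Longer products are bounded in the same way. A factor that creates an index contributes its column norm, and one that sums over an index contributes its row norm. Carrying other indices along does not change a norm.

**Ladder operators.** Put $e_i=\partial/\partial\xi_i$, so that $\xi_i=e_i+e_i^\top$. Write $x_a=s_a+s_a^\top$, where $s_a$ raises the harmonic degree by one. Let $\partial_a$ differentiate the harmonic factor. On harmonics of degree $k$ we have $\partial_a=\frac{n+2k-2}{n}s_a^\top$. Euler's identity and the relation $\|x\|^2=n$ give
$$N=s\cdot\partial+p\,e^\top\!\cdot e,\qquad s\cdot s=0.\tag{3}$$
Also $s\cdot s^\top\preceq N_x$, $s^\top\!\cdot s\preceq n$ and $e\cdot e^\top=m+e^\top\!\cdot e$. So on inputs of weighted degree at most $j$,
$$\begin{gathered}\|s^\top\|^{\rm col},\|e\|^{\rm col}\le\sqrt j,\qquad \|s\|^{\rm row},\|e^\top\|^{\rm row}\le\sqrt{j+1},\\ \|s\|^{\rm col},\|s^\top\|^{\rm row}\le\sqrt n,\qquad \|e^\top\|^{\rm col},\|e\|^{\rm row}\le\sqrt{m+j}.\end{gathered}\tag{4}$$

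On $\mathbb R[Y]$ with the Gaussian inner product, let $c$ be the tuple of partial derivatives. Then $Y=c+c^\top$.

**Fact 3.1.** *On inputs of degree at most $j$ in $Y$, we have $\|c\|^{\rm col}\le\sqrt j$ and $\|c^\top\|^{\rm row}\le\sqrt{j+1}$. Split the index of $Y$ as $(a,\mu)$, where $a$ takes $n'$ values. Then both maps*
$$(v_\mu)\mapsto\Big(\sum_\mu c^\top_{a\mu}v_\mu\Big)_a,\qquad (u_a)\mapsto\Big(\sum_ac_{a\mu}u_a\Big)_\mu$$
*have norm at most $\sqrt{n'+j}$.*

*Proof.* The first two bounds hold because $c^\top\!\cdot c$ is the Hermite degree operator. By the commutation relations, the image of $v$ under the first map has squared norm
$$n'\|v\|^2+\sum_{a,\mu,\mu'}\langle c_{a\mu'}v_\mu,c_{a\mu}v_{\mu'}\rangle\le(n'+j)\|v\|^2,$$
using Cauchy–Schwarz. The second map is its transpose. ∎

## 4 Constructing the Pseudo-Expectation

Let $\Phi=\xi\otimes x^{\otimes p}$, so that $Y\cdot\Phi=\sum_i\xi_if_i(x)$ and $\|\Phi\|^2=n^p\|\xi\|^2$. Define formal power series in $\lambda$ by
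$$w=\exp\big(\lambda\,Y\cdot\Phi-\tfrac12\lambda^2\|\Phi\|^2\big),\qquad \phi(u)=\frac{\mathbb E_0[uw]}{\mathbb E_0[w]}=\sum_{l\ge0}\lambda^l\phi_l(u).$$

> **Construction.**
>
> **Input:** $Y$, and real polynomials $g_1,\dots,g_m$ in $x$ of degree at most $p$ that are sufficiently close to $f_1,\dots,f_m$.
>
> 1. **Truncate.** For $t\in[0,1]$ put $\lambda_t=\sqrt{-1}\sqrt{t/n^p}$ and $\phi^t=\sum_{l\le L}\lambda_t^l\phi_l$. Let $M_j^t$ be the matrix of the bilinear form $\phi^t(uv)$ in a real orthonormal basis of $\mathcal R_{\le j}$.
> 2. **List the constraints.** Put $\mathcal D_i^t=(1-t)\xi_i-\lambda_tg_i-e_i$. Define $\mathcal D^t:\mathcal R_{\le d-p}^m\to\mathcal R_{\le d}$ by $(u_i)\mapsto\sum_i\mathcal D_i^tu_i$.
> 3. **Correct.** Let $Q_t$ be the orthogonal projection onto the image of $\mathcal D^t$. Put $\psi^t=\phi^t\circ(1-Q_t)$ on $\mathcal R_{\le d}$.
>
> **Output:** the restriction of $\psi^1/\psi^1(1)$ to $\mathcal A_{\le d}$.

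The analysis has three steps. The first is the main estimate, and we prove it in Section 5. Norms of functionals are taken on $\mathcal R_{\le2d}$ unless the domain is smaller.

**Lemma 4.1 (Singular Value Lower Bound for the Completed Matrix).** *With probability at least $1-1/\Lambda$,*
$$\sum_{l\le L+1}R^l\|\phi_l\|\le\Lambda^C,\qquad \sigma_{\min}(M_j^t)\ge\Lambda^{-C}\quad\text{for all } j\le d,\ t\in[0,1].$$

Fix such a $Y$ for the rest of this section. Next we show that the constraints nearly hold and are well-conditioned.

**Lemma 4.2 (Analysis of the Constraint Matrix).** *If $g$ is close enough to $f$, then the following hold for every $t\in[0,1]$.*

1. *$|\phi^t(\mathcal D_i^tu)|\le3^{-L}\Lambda^C\|u\|$ for all $i$ and all $u\in\mathcal R_{\le2d-p}$.*
2. *$\mathcal D^t$ has rank $\rho:=\dim\mathcal R_{\le d}-\dim\mathcal A_{\le d}$, and $\sigma_\rho(\mathcal D^t)\ge\Lambda^{-C}$.*

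The last step turns invertibility into positivity.

**Lemma 4.3 (Positivity from Invertibility).** *Let $(\psi^t)_{t\in[0,1]}$ be a continuous family of functionals on $\mathcal R_{\le d}$ with $\psi^0=\mathbb E_0$. Suppose that each $\psi^t$ vanishes on the image of $\mathcal D^t$, is real on the real polynomials in $\mathcal A_{\le d}$, and defines a nondegenerate bilinear form on $\mathcal R_{\le d/2}$. Then $\psi^1(u^2)\ge0$ for all real $u\in\mathcal A_{\le d/2}$.*

**Putting things together.**

*Proof of Theorem 1.1.* We check the hypotheses of Lemma 4.3. By Lemma 4.2 the rank of $\mathcal D^t$ is constant, so $Q_t$ and $\psi^t$ are continuous in $t$. By definition $\psi^t$ vanishes on the image of $\mathcal D^t$. At $t=0$ we have $\phi^0=\mathbb E_0$ and $\mathcal D_i^0=e_i^\top$, so $\psi^0=\mathbb E_0$.

Lemma 4.2 also gives, on $\mathcal R_{\le d}$,
$$\|\psi^t-\phi^t\|\le\frac{\|\phi^t\circ\mathcal D^t\|}{\sigma_\rho(\mathcal D^t)}\le3^{-L}\Lambda^C\le\Lambda^{C-A_0}.$$
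Take $A_0$ large. By (2) and Lemma 4.1, the form of $\psi^t$ on $\mathcal R_{\le d/2}$ is nondegenerate. Since $\phi^t(1)=1$, we also have $|\psi^t(1)-1|\le1/2$.

For reality, let $(\iota u)(x,\xi)=\bar u(x,-\xi)$. Negating $\xi$ in $w$ has the same effect as negating $\lambda$, and $\bar\lambda_t=-\lambda_t$. Hence $\phi^t(\iota u)=\overline{\phi^t(u)}$ and $\iota\mathcal D_i^t=-\mathcal D_i^t\iota$. The antiunitary map $\iota$ thus commutes with $Q_t$, so $\psi^t(\iota u)=\overline{\psi^t(u)}$. Real polynomials in $x$ are fixed by $\iota$, so $\psi^t$ is real on them.

By Lemma 4.3 the output $\widetilde{\mathbb E}$ is nonnegative on squares. For $u\in\mathcal A_{\le d-p}$ we have $\mathcal D_i^1u=-\lambda_1g_iu$, so $\widetilde{\mathbb E}[g_iu]=0$. Therefore $\widetilde{\mathbb E}$ is a degree-$d$ pseudo-expectation for $\{g_i=0,\ \|x\|^2=n\}$.

For part 1, take $g=f$ and rescale $x$. For part 2, take $g_i(x)=f_i(x)-r^{-p}h_i(rx)$, which tends to $f_i$ as $r\to\infty$. For large $r$, the functional $u\mapsto\widetilde{\mathbb E}[u(rx)]$ is a pseudo-expectation for $\{f_i=h_i\}$. ∎

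### 4.1 Proof of Lemma 4.2: Analysis of the constraint matrix

**The constraints nearly hold.** Gaussian integration by parts in $\xi_i$ gives the formal identity
$$\phi\big(e_i^\top u+\lambda^2n^p\xi_iu-\lambda f_iu\big)=0.$$
Suppose first that $g=f$. After truncation, only the terms of orders $L+1$ and $L+2$ survive. Using the identity once more at order $L+1$, we get
$$\phi^t(\mathcal D_i^tu)=\lambda_t^{L+2}n^p\phi_L(\xi_iu)-\lambda_t^{L+1}\phi_{L+1}(e_i^\top u).$$
Since $|\lambda_t|\le R/3$ and $|\lambda_t|^2n^p\le1$, part 1 follows from Lemma 4.1. The interval $[0,1]$ is compact, so the bound holds with an extra factor $2$ for all $g$ near $f$.

**Upper bound on the rank.** For $t<1$, define
$$\pi(u)=\mathbb E_{\zeta\sim\mathcal N(0,I_m)}\,u\Big(x,\ \frac{\lambda_tg(x)}{1-t}+\frac{\zeta}{\sqrt{1-t}}\Big).$$
This maps $\mathcal R_{\le d}$ onto $\mathcal A_{\le d}$. By integration by parts in $\zeta$, it kills the image of $\mathcal D^t$. So the rank is at most $\rho$ for $t<1$, and hence also for $t=1$, because rank cannot increase in a limit.

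**Lower bound on the singular value.** The product rule gives $v\,\mathcal D_i^tu=u\,e_iv+\mathcal D_i^t(uv)$. Apply $\phi^t$, and use part 1 and (2). We obtain
$$M_d^t\,\mathcal D^t=E\,(I_m\otimes M^t_{d-p})+\mathrm{Err},\qquad\|\mathrm{Err}\|\le3^{-L}\Lambda^C,$$
where $E(u_1,\dots,u_m)=\sum_ie_i^\top u_i$.

On $\mathcal R_{\le d}$, the operator $EE^\top=e^\top\!\cdot e$ has integer eigenvalues and kernel $\mathcal A_{\le d}$. Thus $\sigma_\rho(E)\ge1$. Lemma 4.1 and Weyl's inequality give $\sigma_\rho(M_d^t\mathcal D^t)\ge\Lambda^{-C}$ for large $A_0$. Finally, $\|M_d^t\|\le\Lambda^C$ by Lemma 4.1 and (2). ∎

### 4.2 Proof of Lemma 4.3: Positivity from invertibility

Let $t<1$ and $\mathcal I=\sum_i\mathcal D_i^t\mathcal R_{\le d/2-p}$. The identity
$$(1-t)\xi_iv=\mathcal D_i^tv+\lambda_tg_iv+e_iv$$
lowers the degree in $\xi$ modulo $\mathcal I$ without raising the weighted degree. So $\mathcal R_{\le d/2}=\mathcal A_{\le d/2}+\mathcal I$.

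If $u\in\mathcal A_{\le d/2}$, then $u\,\mathcal D_i^tv=\mathcal D_i^t(uv)$. Hence $u$ is orthogonal to $\mathcal I$ for the form of $\psi^t$. If $u$ is also orthogonal to $\mathcal A_{\le d/2}$, it is orthogonal to all of $\mathcal R_{\le d/2}$, so $u=0$.

The real symmetric form on $\mathcal A_{\le d/2}$ is therefore nondegenerate for every $t<1$. It is positive definite at $t=0$. By continuity it is positive definite on $[0,1)$ and positive semidefinite at $t=1$. ∎

## 5 Singular Value Lower Bounds for the Completed Moment Matrix

We prove Lemma 4.1 by showing that the formal inverse of the moment matrix has geometrically decaying coefficients up to order $L$.

### 5.1 Preliminaries for formal orthogonal polynomials

We work on $\mathcal H=\mathcal R\otimes\mathbb R[Y]$ with the product inner product. An *operator* is a formal power series in $\lambda$ whose coefficients are linear maps on $\mathcal H$. Each coefficient that we use changes degrees by a bounded amount, so it has a transpose. Functions act by multiplication.

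Write $T^{(\delta)}$ for the component of $T$ that changes the weighted degree by $\delta$, and call $\delta$ its *shift*. Define $T^{<0}$ and $T^{\ge0}$ by summing components.

There are operators $U,G=1+O(\lambda)$ such that
$$U^\top wU=G,$$
where $U-1$ has only negative shifts and $G$ has shift zero. Indeed, at order $l$ this equation reads $U_l^\top+U_l+S_l=G_l$, where $S_l$ is symmetric and determined by lower orders. Take $U_l=-S_l^{<0}$ and $G_l=S_l^{(0)}$.

By induction, $U_l$ and $G_l$ are polynomials in $Y$ of degree at most $l$, with coefficients acting on $\mathcal R$. All their shifts are even, because $w$ is invariant under $(x,\xi)\mapsto(-x,(-1)^p\xi)$, which acts on $\mathcal R_j$ as $(-1)^j$.

Define
$$\widehat T=U^{-1}TU,\qquad T^*=w^{-1}T^\top w,\qquad T^\sharp=G^{-1}T^\top G.$$
Then $\widehat{T^*}=\widehat T^{\,\sharp}$, and $\sharp$ reverses products and negates shifts. If $T$ has no shift above $\delta$, the same is true of $\widehat T$, and $\widehat T^{(\delta)}=T^{(\delta)}$.

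Functions satisfy $T^*=T$. So the hat of a function of weighted degree $k$ has shifts in $[-k,k]$. In particular,
$$\hat x=s+B,\qquad B:=s^\sharp.$$
Likewise $\hat\xi$ has shifts $p,p-2,\dots,-p$, with $\hat\xi^{(p)}=e^\top$ and $\hat\xi^{(-p)}=(e^\top)^\sharp$.

### 5.2 A closed system of equations

Using ambient derivatives of $\Phi$, define
$$W=Y-\lambda\Phi,\qquad J=\lambda\,\Phi\cdot W,\qquad F_z=\lambda\,\frac{\partial\Phi}{\partial z}\cdot W\quad(z\in\{x,\xi\}).$$
Here $F_z$ is a tuple indexed like $z$.

**Lemma 5.1 (Equations for the Recurrence Operators).** *For every tuple $\Psi$ of polynomials in $(x,\xi)$,*
$$\widehat{\Psi\cdot W}=\widehat\Psi\cdot c+c^\top\!\cdot\widehat\Psi-\lambda\,\widehat\Psi\cdot\widehat\Phi^{<0}-\lambda\,\widehat\Phi^{\ge0}\!\cdot\widehat\Psi.\tag{5}$$
*Moreover,*
$$\hat\xi=e+e^\sharp+\widehat F_\xi,\tag{6}$$
$$\tfrac{n-1}{n}B=\partial+\widehat F_x^{(-1)}-\tfrac1n\Big[B\big(N_x+p\widehat J^{(0)}\big)+N_x^\sharp B+sH\Big],\tag{7}$$
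*where*
$$\begin{gathered}H=p\widehat J^{(-2)}-2U^{(-2)}-p\,\hat\xi^{(p-2)}\!\cdot e,\qquad \lambda\partial_\lambda U^{(-2)}=-\widehat J^{(-2)},\\ N_x^\sharp=N-p\,e^\sharp\!\cdot\hat\xi^{(-p)}.\end{gathered}\tag{8}$$
*Finally, $\partial^\sharp=Z+H'B$ for a single operator $H'$, where*
$$Z=\tfrac{n-1}{n}s-\widehat F_x^{(1)}+\tfrac1n\Big[sN_x+\big(N_x^\sharp+p\widehat J^{(0)}\big)s\Big].\tag{9}$$

*Proof.* **Integration by parts in $Y$.** We have $c^*=w^{-1}(Y-c)w=W-c$. Since $U$ commutes with $Y$, this gives
$$\hat c+\hat c^{\,\sharp}=Y-\lambda\widehat\Phi.$$
The operator $\hat c-c=U^{-1}[c,U]$ has only negative shifts, so $\hat c^{\,\sharp}$ has no negative shifts. Comparing shifts, we find
$$\hat c=c-\lambda\widehat\Phi^{<0},\qquad\hat c^{\,\sharp}=c^\top-\lambda\widehat\Phi^{\ge0}.$$
Because $c^*$ commutes with $\Psi$, we have $\Psi\cdot W=\Psi\cdot c+c^*\!\cdot\Psi$. Taking hats proves (5).

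**Integration by parts in $\xi$.** Similarly, $\xi-F_\xi=e+e^*$. The left side is a function of weighted degree $p$, so its hat has shifts in $[-p,p]$. But $\hat e$ has shifts at most $-p$, and $\hat e^{\,\sharp}$ has shifts at least $p$. Hence $\hat e=e$, and (6) follows.

**Integration by parts on the sphere.** The tangential gradient is $\nabla_a=\partial_a-x_aN_x/n$. The divergence theorem gives $\nabla_a+\nabla_a^\top=\frac{n-1}{n}x_a$. Also $\nabla\log w=F_x-\frac pnxJ$. Therefore
$$\tfrac{n-1}{n}x=\partial+\partial^*+F_x-\tfrac1n\big[xN_x+N_x^*x+p\,xJ\big].$$
Take hats. The component of shift $-1$ is (7), with $H=\widehat N_x^{(-2)}+p\widehat J^{(-2)}$. For the component of shift $+1$, write $xJ=Jx$. This gives (9), with $H'=\frac1n\big((\widehat N_x^{\,\sharp})^{(2)}+p\widehat J^{(2)}\big)$.

**The formulas in (8).** We have $N_x=N-p(\xi-e)\cdot e$. Together with $\hat e=e$ and $\widehat N^{(-2)}=[N,U^{(-2)}]=-2U^{(-2)}$, this gives the formula for $H$. Applying $\sharp$ to $N_x=N-p\,e^\top\!\cdot e$ gives the formula for $N_x^\sharp$.

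Let a dot denote $\lambda\partial_\lambda$, so that $\dot w=Jw$. Differentiating $U^\top wU=G$ yields
$$(U^{-1}\dot U)^\sharp+\widehat J+U^{-1}\dot U=G^{-1}\dot G.$$
Its component of shift $-2$ is the remaining formula. ∎

### 5.3 Norm bounds for the deviation terms

The *total degree* on $\mathcal H$ is the weighted degree plus the Hermite degree in $Y$. Let $\Pi_r$ project onto total degree at most $r$, with $\Pi_r=0$ for $r<0$. For $T=\sum_l\lambda^lT_l$, define the norm at *level* $r$ by
$$\|T\|_r=\sum_{l\ge0}R^l\,\|T_l\Pi_{r-\kappa l}\|.$$
This is a finite sum of norms on finite-dimensional spaces, and it increases with $r$. Row and column versions are defined in the same way.

Say that $T'$ has *reach* $b$ if each $T'_l$ raises total degree by at most $b+l$. Expanding the product gives
$$\|TT'\|_r\le\|T\|_{r+b}\|T'\|_r,\qquad \|\lambda T\|_r=R\,\|T\|_{r-\kappa}.\tag{10}$$
The operators $c$ and $c^\top$ have reach $1$. In all other factors below, the coefficient of order $l$ is a polynomial of degree at most $l$ in $Y$. For these, a component of shift $\delta$ has reach $\delta$.

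For $z=x$ and $z=\xi$, let $\omega_z$ be the weight of $z$ and $n_z$ its number of coordinates. Set
$$\alpha_x=2\sqrt K\,\tau,\qquad\alpha_\xi=\eta\sqrt K\,\tau^p.$$
For a tuple $T$ indexed like $z$ and of shift $\delta$, define
$$|T|_r=\max\left\{\frac{\|T\|_r^{\rm col}}{\alpha_z\tau^{\delta}},\ \frac{\|T\|_r^{\rm row}}{\alpha_z\tau^{-\delta}}\right\}.$$
We call these two quotients the column ratio and the row ratio. For $r\le D$, (1) and (4) give
$$|s|_r\le\tfrac12,\qquad|\partial|_r\le0.55,\qquad|e|_r,\ |e^\top|_r=O(\eta).\tag{11}$$

**Lemma 5.2 (Bounds on the Recurrence Operators).** *For all $r\le D$, every component of $\hat x$ and $\hat\xi$ satisfies $|\hat z^{(\delta)}|_r\le1$. In addition, $\|e^\sharp\|^{\rm row}_{D}$ and $\|Z\|^{\rm row}_{D-1}$ are $O(\sqrt K)$.*

*Proof.* We induct on $r$. All norms vanish for $r<0$. Assume the first assertion at levels below $r$.

**Step 1: the deviations $\widehat F_z$.** The tuple $F_z$ is a sum of at most $p$ terms $\lambda\Psi\cdot W$. In each, $\Psi$ is $\Phi$ with one factor $z$ removed, and the index of that factor is free. Expand by (5), write $\widehat\Phi=\hat z\widehat\Psi$, and split each hatted variable into its components. This gives $O(1)$ products.

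Every product carries a factor $\lambda$, and the positive reaches of its factors sum to at most $4p+1$. By (10) and the choice of $\kappa$, each factor is evaluated at a level below $r$. So the induction hypothesis applies.

Put $\alpha_\Phi=\alpha_x^p\alpha_\xi$ and $\alpha_\Psi=\alpha_\Phi/\alpha_z$. At these levels, $\widehat\Psi^{(\sigma)}$ has column norm $O(\alpha_\Psi\tau^\sigma)$ and row norm $O(\alpha_\Psi\tau^{-\sigma})$. Let $\beta_z=R\alpha_\Psi$. Since $\sqrt K\tau^2=\sqrt n$,
$$R\alpha_\Phi=O(\eta\sqrt K),\qquad\beta_x=O(\eta\tau^{-1}),\qquad\beta_\xi=O(\tau^{-p}).$$

Multiplying norms and using Fact 3.1 bounds the terms of shift $\delta$ as follows, up to constant factors. Here $|\delta|,|\nu|\le\omega_z$, and $\sigma$ is even.

| Term | Column ratio | Row ratio |
|---|---|---|
| $\lambda\,\widehat\Psi^{(\delta)}\cdot c$ | $\beta_z\sqrt D\,\tau^{-2\delta}/\alpha_z$ | $\beta_z\sqrt{n_z+D}/\alpha_z$ |
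| $\lambda\,c^\top\cdot\widehat\Psi^{(\delta)}$ | $\beta_z\sqrt{n_z+D}/\alpha_z$ | $\beta_z\sqrt D\,\tau^{2\delta}/\alpha_z$ |
| $\lambda^2\,\widehat\Psi^{(\delta-\sigma)}\cdot\hat z^{(\nu)}\widehat\Psi^{(\sigma-\nu)}$, $\sigma<0$ | $\beta_z^2\tau^{2\sigma-2\delta}$ | $\beta_z^2\tau^{2\sigma-2\nu}$ |
| $\lambda^2\,\hat z^{(\nu)}\widehat\Psi^{(\sigma-\nu)}\cdot\widehat\Psi^{(\delta-\sigma)}$, $\sigma\ge0$ | $\beta_z^2\tau^{2\nu-2\sigma}$ | $\beta_z^2\tau^{2\delta-2\sigma}$ |

In the last two rows, the right copy of $\widehat\Psi$ is bounded in column norm and the left copy in row norm. The factor $\hat z$ creates or sums over the free index.

By (1), the quantity $\sqrt D\,\tau^{2\omega_z}+\sqrt{n_z+D}$ is $O(\alpha_x\tau)$ for $z=x$ and $O(\eta\alpha_\xi\tau^p)$ for $z=\xi$. So the first two rows are $O(\eta)$. The third row is $O(\tau^{-4})=O(\eta)$, because $\sigma\le-2$. The fourth row is $O(\eta^2)$ for $z=x$.

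It remains to consider the fourth row for $z=\xi$. Its column ratio is $O(\tau^{-4})$ unless $\nu=p$. In that case $\hat\xi^{(p)}=e^\top$, and (11) supplies a factor $O(\eta)$. Its row ratio is $O(\tau^{-4})$ unless $\delta=p$, when it is $O(1)$. We conclude that
$$|\widehat F_z^{(\delta)}|_r=O(\eta),\quad\text{except that}\quad|\widehat F_\xi^{(p)}|_r=O(1).\tag{12}$$

**Step 2: the operator $\widehat J$.** Apply (5) with $\Psi=\Phi$, so that there is no free index. The same multiplication of norms bounds the four types of terms by constant multiples of
$$R\alpha_\Phi\sqrt D\,\tau^{-\delta},\quad R\alpha_\Phi\sqrt D\,\tau^{\delta},\quad(R\alpha_\Phi)^2\tau^{2\sigma-\delta}\ \ (\sigma<0),\quad(R\alpha_\Phi)^2\tau^{\delta-2\sigma}\ \ (\sigma\ge0).$$
Hence
$$\|\widehat J^{(\delta)}\|_r=O(\eta K\tau^{|\delta|}).\tag{13}$$

**Step 3: the operator $\hat\xi$.** By (6), for $\delta<p$ the component $\hat\xi^{(\delta)}$ equals $\widehat F_\xi^{(\delta)}$, plus $e$ when $\delta=-p$. Also $\hat\xi^{(p)}=e^\top$. So (11) and (12) give $|\hat\xi^{(\delta)}|_r=O(\eta)$ for every $\delta$, which is at most $1$ for small $\eta$. The top component of (6) gives $e^\sharp=e^\top-\widehat F_\xi^{(p)}$, so $\|e^\sharp\|_r^{\rm row}=O(\eta\sqrt K)$.

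**Step 4: the operator $B$.** By (8), we have $\|U^{(-2)}\|_r\le\|\widehat J^{(-2)}\|_r$. Step 3, (8) and (13) now give
$$\|N_x^\sharp\|_r=O(K),\qquad\|H\|_r=O(\eta K\tau^2).$$
The row and column norms of $s$ are at most $\sqrt n$, so $|sH/n|_r=O(\eta)$. Substituting in (7) and using $K/n\le\eta$, we obtain
$$|B|_r\le0.55+O(\eta)+O(\eta)\,|B|_r.$$
Since $|B|_r$ is finite, it is at most $1$ for small $\eta$. This completes the induction.

The bound on $e^\sharp$ was proved in Step 3. The bound on $Z$ follows from (9), using (4), (12), (13) and $\|N_x^\sharp\|_D=O(K)$. ∎

### 5.4 Proof of Lemma 4.1: Inverting the moment matrix

The operator $G$ acts on $\mathcal R_0$ as the scalar series $\mathbb E_0[w]$. Put $\Gamma=\mathbb E_0[w]\,G^{-1}$.

**Lemma 5.3 (Bounds on the Triangular Factors).** *For $V\in\{U,U^{-1},\Gamma\}$ and $j\le2d$, we have $\|VP_j\|_D\le\Lambda^C$.*

*Proof.* In each case $VP_0=P_0$. We derive a recurrence in $j$.

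For $V=U^{\pm1}$ and $z\in\{x,\xi\}$ we have $z'V=Vz''$, where $z',z''$ are $z,\hat z$ in some order. By (3),
$$VN=\big(x'V-V(x''-s)\big)\cdot\partial+p\,\big(\xi'V-V(\xi''-e^\top)\big)\cdot e.$$

For $\Gamma$, transpose (3) and multiply on the left by $G^{-1}$. This gives
$$G^{-1}N=\partial^\sharp\!\cdot G^{-1}s^\top+p\,e^\sharp\!\cdot G^{-1}e.$$
Now $\partial^\sharp=Z+H'B$, and $B\cdot G^{-1}s^\top=G^{-1}s^\top\!\cdot s^\top=0$. The scalar $\mathbb E_0[w]$ commutes with $Z$ and $e^\sharp$. Hence
$$\Gamma N=Z\cdot\Gamma s^\top+p\,e^\sharp\!\cdot\Gamma e.$$

Restrict these identities to $\mathcal R_j$, where $N=j$, and split into components. Each of the $O(1)$ terms on the right is a product of three factors:

- a lowering tuple $\partial$, $s^\top$ or $e$, of column norm $O(\sqrt j)$;
- an operator $VP_k$ with $k<j$;
- a tuple of row norm $O(\sqrt d\,(n/d)^{p/2})$.

The last bound follows from (4) and Lemma 5.2, since $d\le K\le n$ and $K\tau^{4p}\le n^p/d^{p-1}$. The lowering tuple acts first, so (10) needs no level above $D$, and it needs $Z$ only at level $D-1$. Thus
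$$\|VP_j\|_D\le C\sqrt{d/j}\,(n/d)^{p/2}\max_{k<j}\|VP_k\|_D.$$
Iterate, and use $\prod_{j\le2d}\sqrt{d/j}\le C^d$. ∎

*Proof of Lemma 4.1.* For $V\in\{U,U^{-1},\Gamma\}$, regard $V_l(Y)$ as a random matrix on $\mathcal R_{\le2d}$. Let $u\in\mathcal R_j$ be a unit vector with $j\le2d$. For $l\le L+1$, its total degree is at most $D-\kappa l$. Therefore
$$\sum_{l\le L+1}R^l\,\mathbb E_Y\|V_l(Y)u\|\le\|VP_j\|_D\le\Lambda^C.$$
Sum over an orthonormal basis and apply Markov's inequality. With probability at least $1-1/\Lambda$,
$$\sum_{l\le L+1}R^l\|V_l(Y)\|\le\Lambda^C\qquad\text{for all three choices of }V.\tag{14}$$
Fix such a $Y$.

Since $w=U^{-\top}GU^{-1}$ and $U1=1$, we have $\phi(u)=\mathbb E_0[U^{-1}u]$. So (14) gives the asserted bound on the $\phi_l$.

Now let $j\le d$, and let $\sum_l\lambda^lM_{j,l}$ be the formal matrix of $\phi(uv)$ on $\mathcal R_{\le j}$. By (2), we have $\sum_{l\le L}R^l\|M_{j,l}\|\le\Lambda^C$. The operator $U$ preserves $\mathcal R_{\le j}$. Hence the formal inverse of this matrix is $U\Gamma U^\top$, where $U$ and $\Gamma$ are restricted to $\mathcal R_{\le j}$.

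Let $X(\lambda)=\sum_{l\le L}\lambda^lX_l$ be the truncation of that inverse. By (14), we have $\sum_{l\le L}R^l\|X_l\|\le\Lambda^C$. The product of the two truncated series equals the identity plus terms of order greater than $L$. Since $|\lambda_t|\le R/3$,
$$\|M_j^tX(\lambda_t)-I\|\le3^{-L}\Lambda^C\le\tfrac12$$
for large $A_0$. Therefore $\|(M_j^t)^{-1}\|\le2\|X(\lambda_t)\|\le\Lambda^C$, simultaneously for all $j\le d$ and $t\in[0,1]$. ∎
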